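# Two minimizations suffice: a short proof of semiflow selection for the compressible Navier–Stokes system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basarić proved that the barotropic compressible Navier–Stokes system has a Borel measurable semiflow of admissible weak solutions. The known proofs minimize an infinite sequence of functionals, and use Laplace transform uniqueness and the theory of measurable set-valued maps. We prove the same theorem with two minimizations and without these tools. The first functional is the discounted energy, which also serves as a clock carried by each solution. The second records the states of the solution at the rational readings of this clock. No convexity of the solution set is needed.

## 1. Introduction

Finite energy weak solutions of the compressible Navier–Stokes system exist globally and are sequentially stable, by the work of Lions [13] and Feireisl [6, 7]. Basarić [1, Theorem 2.2] showed, without assuming uniqueness, that one can choose an admissible solution for each datum so that the choice is Borel measurable and has the semigroup property.

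**Known proofs.** Her proof follows Breit, Feireisl and Hofmanová [3], and the method goes back to Krylov [12]. The later selection theorems [2, 5] for compressible viscous flow use the same method. The shortest version I know is that of Cardona and Kapitanski [4, Section 2.1]. One minimizes, in succession, infinitely many functionals $\int_0^\infty e^{-\lambda_n t}F_n(q(t))\,dt$. One checks that each reduced family of solutions, and then their intersection, is compact, measurable, and stable under shifts and gluing. Lerch's theorem then shows that a single solution remains.

For the Euler system, Feireisl, Jüngel and Lukáčová-Medviďová [10] simplified this process to two steps. See [8] for a one-step criterion and [9] for a survey. These simplifications work in *convex* sets of measure-valued solutions, where a strictly convex functional has only one minimizer. They do not apply here, because a convex combination of weak solutions has no reason to be a weak solution.

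**What is new.** We construct a lower semicontinuous functional $\Phi$ with the following property. *Minimizing $I=\int_0^\infty e^{-t}E(t)\,dt$, where $E$ is the energy, and breaking ties by $\Phi$, selects exactly one solution, and this selection is a Borel semiflow.* To my knowledge this is the first selection in finitely many steps for this class of solutions. It gives a simpler proof of Basarić's theorem under the same hypotheses.

| | Known proofs [1, 3, 4] | This proof |
|---|---|---|
| Minimizations | infinitely many, then a limit | two |
| Uniqueness of the minimizer | Lerch's theorem | separation of variables in $w'=w-E$ |
| Semigroup property | shifts and gluing propagated through all reduced families | comparison with one glued solution |
| Measurability | Hausdorff metric or measurable maximum theorem, then countable intersections | three explicit preimages of closed sets |

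**The idea.** Krylov's functionals are real-valued, so their successive minimization cannot in general be replaced by the minimization of one sum. Countably many *yes/no* tests can be merged, as the digits of one number. Tests made at fixed times, however, are not compatible with time shifts. We therefore make the tests at fixed readings of a clock that is shifted along with the solution, namely its remaining discounted energy.

The functional $I$ and its use for admissibility come from [3, 10]. The comparison with a glued solution is Bellman's principle, as used by Krylov. Coding a countable base by ternary digits and using a Lyapunov function as a time parameter are classical devices. The contribution here is to combine them so that one tie-break suffices.

Section 3 contains the whole selection argument. As in [1], the PDE input is the Lions–Feireisl existence and compactness theorem. It is stated in Section 4, along with the routine checks on the solution class.

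## 2. Setting and statement

Let $\Omega\subset\mathbb R^N$, $N=2,3$, be a bounded domain of class $C^{2+\nu}$. The system is

$$
\partial_t\varrho+\operatorname{div}(\varrho u)=0,\qquad
\partial_t(\varrho u)+\operatorname{div}(\varrho u\otimes u)+\nabla p(\varrho)=\operatorname{div}\mathbb S(\nabla u),\qquad u|_{\partial\Omega}=0,
$$

where

$$
\mathbb S(\nabla u)=\mu\Big(\nabla u+\nabla^Tu-\tfrac2N(\operatorname{div}u)\mathbb I\Big)+\lambda(\operatorname{div}u)\mathbb I,\qquad \mu>0,\ \lambda\ge0 .
$$

The pressure $p\in C[0,\infty)\cap C^1(0,\infty)$ need not be monotone. It satisfies

$$
p(0)=0,\qquad p'(\varrho)\ge a_1\varrho^{\gamma-1}-a_3,\qquad p(\varrho)\le a_2\varrho^\gamma+a_3,\qquad a_1>0,\quad \gamma>N/2 .
$$

Fix a solution $P$ of $\varrho P'-P=p$. It is continuous on $[0,\infty)$, and $c\varrho^\gamma-C\le P(\varrho)\le C(1+\varrho^\gamma)$ for some $c,C>0$. For a state $z=(\varrho,m)$ with $\varrho\ge0$, put

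$$
\mathcal E(z)=\int_\Omega\Big(\frac{|m|^2}{2\varrho}+P(\varrho)\Big)dx .
$$

At $\varrho=0$, the quotient is $0$ if $m=0$ and $+\infty$ otherwise.

Fix $\ell>N/2+1$ and set

$$
H=W^{-\ell,2}(\Omega;\mathbb R^{1+N}),\qquad Y=L^\gamma(\Omega)\times L^{\frac{2\gamma}{\gamma+1}}(\Omega;\mathbb R^N).
$$

The space $Y$ embeds compactly in $H$. The data and trajectory spaces are

$$
D=\{(z_0,E_0)\in H\times\mathbb R:\ z_0\in L^1,\ \varrho_0\ge0,\ \mathcal E(z_0)\le E_0\},
$$

$$
Q=C_{\rm loc}([0,\infty);H)\times L^1_{\rm loc}[0,\infty).
$$

By Hölder's inequality, $D\subset Y\times\mathbb R$.

**Definition.** A pair $q=(z,E)$ is a *dissipative weak solution* with datum $\xi\in D$, written $q\in\mathcal U(\xi)$, if $q(0)=\xi$ and the following hold.

**(i)** The map $z=(\varrho,m):[0,\infty)\to Y$ is weakly continuous, $\varrho\ge0$, and $m=\varrho u$ with $u\in L^2_{\rm loc}([0,\infty);W^{1,2}_0(\Omega;\mathbb R^N))$.

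**(ii)** For all $T>0$ and all scalar and vector test functions $\varphi,\phi\in C_c^1([0,\infty)\times\Omega)$,

$$
\Big[\int_\Omega B(\varrho)\varphi\Big]_0^T=\int_0^T\!\!\int_\Omega \Big(B(\varrho)(\partial_t\varphi+u\cdot\nabla\varphi)-\big(\varrho B'(\varrho)-B(\varrho)\big)\varphi\operatorname{div}u\Big),
$$

$$
\Big[\int_\Omega m\cdot\phi\Big]_0^T=\int_0^T\!\!\int_\Omega \Big(m\cdot\partial_t\phi+\big(\varrho u\otimes u+p(\varrho)\mathbb I-\mathbb S(\nabla u)\big):\nabla\phi\Big) .
$$

Here $B\in C[0,\infty)\cap C^1(0,\infty)$ is any function with $B(0)=0$ such that $\varrho B'-B$ is bounded and tends to $0$ at $0$.

**(iii)** The function $E$ is left-continuous, $E(t)=\mathcal E(z(t))$ for a.e. $t$, and

$$
E(t)+\int_s^t\!\!\int_\Omega\mathbb S(\nabla u):\nabla u\le E(s)\qquad(0\le s\le t).
$$

This is the solution class of [1], written with the representative $E(t)=E(t-)$ and the convention $E(0-)=E_0$. In particular, $E$ is nonincreasing and $E\ge -C|\Omega|$.

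A solution $q\in\mathcal U(\xi)$ is *admissible* if every $\tilde q\in\mathcal U(\xi)$ with $\tilde E\le E$ has $\tilde E=E$.

**Theorem.** *There is a Borel map $U:D\to Q$ such that, for every $\xi\in D$, the trajectory $U(\xi)=(z,E)$ is an admissible element of $\mathcal U(\xi)$, and*

$$
U(\xi)(t_1+t_2)=U\big(z(t_1),E(t_1-)\big)(t_2)\qquad\text{for all }t_1,t_2\ge0 .
$$

*Moreover, $U(\xi)$ is the unique minimizer of the functional $\Phi$ in (4) among the minimizers in $\mathcal U(\xi)$ of*

$$
I(q)=\int_0^\infty e^{-t}E(t)\,dt .
$$

The first assertion is Basarić's theorem. The second is new.

Write $S_Tq=q(T+\cdot)$. We use three standard facts, which are verified in Section 4.

- **(F1) Existence and compactness.** Each $\mathcal U(\xi)$ is nonempty. If $\xi_n,\xi\in D$, $\xi_n\to\xi$ in the norm of $Y\times\mathbb R$, and $q_n\in\mathcal U(\xi_n)$, then a subsequence of $(q_n)$ converges in $Q$ to an element of $\mathcal U(\xi)$.
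- **(F2) Restarting and gluing.** If $q\in\mathcal U(\xi)$ and $T\ge0$, then $q(T)\in D$ and $S_Tq\in\mathcal U(q(T))$. Following $q$ up to time $T$ and then any element of $\mathcal U(q(T))$ gives an element of $\mathcal U(\xi)$.
- **(F3) No motion without dissipation.** If $E$ is constant on $(T,\infty)$, then $z$ is constant on $[T,\infty)$.

## 3. Proof of the theorem

Let $\Sigma\subset Q$ be the set of all solutions, with the topology of $Q$.

### 3.1. The clock

Define the *clock* of $q=(z,E)\in\Sigma$ by

$$
w_q(t)=I(S_tq)=\int_t^\infty e^{t-s}E(s)\,ds .
$$

We drop the subscript when $q$ is fixed. For each $t$, the map $q\mapsto w_q(t)$ is continuous on $\Sigma$, since the bound $-C|\Omega|\le E(s)\le\int_0^1E$ for $s\ge1$ controls the tail of the integral. In particular, $I$ is continuous.

The function $w$ is Lipschitz, and

$$
w'=w-E\quad\text{a.e.}\tag{1}
$$

Let $t_*\in[0,\infty]$ be the infimum of the times $t$ such that $E$ is constant on $(t,\infty)$. For $t<t_*$ we have $w(t)<E(t)$, because $w(t)$ averages the later values of the nonincreasing function $E$. By (1) and (F3),

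$$
w\text{ is strictly decreasing on }[0,t_*),\qquad w\text{ and }z\text{ are constant on }[t_*,\infty).\tag{2}
$$

For $r>w(\infty):=\lim_{t\to\infty}w(t)$, put

$$
\tau_q(r)=\inf\{t\ge0:\ w(t)<r\},\qquad Z_q(r)=z(\tau_q(r)).
$$

Both are undefined for other $r$. Thus $\tau$ is the inverse of $w:[0,t_*)\to(w(\infty),I(q)]$, extended by $0$ for $r>I(q)$. The value $Z(r)$ is the state of the fluid when the clock passes $r$.

**Lemma 1.**

*(a) The map $(q,r)\mapsto Z_q(r)\in H$ is continuous, and its domain is open in $\Sigma\times\mathbb R$.*

*(b) The number $I(q)$ and the function $Z_q$ determine $q\in\Sigma$.*

*Proof.* (a) Let $(q,r)$ be in the domain. By (2), $w_q(t)<r$ for $t>\tau_q(r)$, and $w_q(s)>r$ for $0\le s<\tau_q(r)$. For fixed $t$ and $s$, these strict inequalities persist for $(\tilde q,\tilde r)$ near $(q,r)$. The first shows that $\tau_{\tilde q}(\tilde r)$ is defined and at most $t$. The second shows that it is at least $s$. So the domain is open and $\tau$ is continuous. The evaluation $(q,t)\mapsto z(t)$ is also continuous, which proves (a).

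(b) We separate variables in (1). For $w(\infty)<r\le I(q)$, the monotone Lipschitz substitution $a=w(t)$ gives

$$
\tau(r)=\int_0^{\tau(r)}\frac{-w'(t)}{E(t)-w(t)}\,dt
=\int_r^{I(q)}\frac{da}{E(\tau(a))-a}
=\int_r^{I(q)}\frac{da}{\mathcal E(Z(a))-a}.\tag{3}
$$

The last equality holds because $E=\mathcal E(z)$ outside a null set of times, and $w$ maps null sets to null sets.

Hence $I(q)$ and $Z$ determine $\tau$, and with it $t_*=\sup\tau$. The identity $z(\tau(r))=Z(r)$ then gives $z$ on $\{0\}\cup[0,t_*)$. Continuity and (2) give $z$ at all remaining times. Finally, $E=\mathcal E(z)$ a.e. ∎

### 3.2. The second functional

Let $(r_n,O_n)_{n\ge1}$ list all pairs consisting of a rational number and a member of a fixed countable base of open sets of $H$. Put

$$
\Phi(q)=\sum_{n\ge1}3^{-n}\varepsilon_n(q),\qquad
\varepsilon_n(q)=\begin{cases}1&\text{if }Z_q(r_n)\text{ is defined and lies in }O_n,\\0&\text{otherwise.}\end{cases}\tag{4}
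$$

**Lemma 2.**

*(a) The functional $\Phi:\Sigma\to[0,1]$ is lower semicontinuous.*

*(b) The two numbers $I(q)$ and $\Phi(q)$ determine $q\in\Sigma$.*

*(c) The difference $\Phi(q)-\Phi(S_Tq)$ depends only on the restriction of $(w_q,z)$ to $[0,T]$.*

*Proof.* (a) By Lemma 1(a), each $\varepsilon_n$ is the indicator function of an open set.

(b) Since $3^{-n}>\sum_{k>n}3^{-k}$, the number $\Phi(q)$ determines all the digits $\varepsilon_n(q)$. These tell us at which rationals $Z_q$ is defined, and its values there. As $Z_q$ is continuous on an open half-line, they determine $Z_q$. Now apply Lemma 1(b).

(c) The clock of $S_Tq$ is $w_q(T+\cdot)$. If $r\le w_q(T)$, then $w_q\ge r$ on $[0,T]$. So $Z_q(r)$ and $Z_{S_Tq}(r)$ are equal or both undefined, and the terms with $r_n\le w_q(T)$ cancel.

If $r>w_q(T)$, then $\tau_q(r)=\inf\{t\in[0,T]:w_q(t)<r\}$ and $Z_{S_Tq}(r)=z(T)$. So the remaining terms are determined by $(w_q,z)$ on $[0,T]$. ∎

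### 3.3. The selection

By (F1), $\mathcal U(\xi)$ is nonempty and compact. Hence so is the set of minimizers of $I$ in $\mathcal U(\xi)$. On that set $\Phi$ attains its minimum by Lemma 2(a), and it does so at exactly one point by Lemma 2(b). Call this point $U(\xi)$.

**Admissibility.** Let $q=U(\xi)$, and let $\tilde q\in\mathcal U(\xi)$ satisfy $\tilde E\le E$. Since $I(\tilde q)\ge I(q)$, we get $\tilde E=E$ a.e. Both functions are left-continuous and start at $E_0$, so they agree everywhere.

**Semigroup property.** Let $q=U(\xi)$, $T\ge0$ and $\tilde q=U(q(T))$. Let $\hat q$ follow $q$ up to time $T$ and $\tilde q$ afterwards. By (F2), $\hat q$ competes with $q$ in $\mathcal U(\xi)$, and $S_Tq$ competes with $\tilde q$ in $\mathcal U(q(T))$. For $0\le t\le T$,

$$
w_{\hat q}(t)-w_q(t)=e^{t-T}\big(I(\tilde q)-I(S_Tq)\big).
$$

At $t=0$, minimality makes the left side nonnegative and the right side nonpositive. Hence $I(\hat q)=I(q)$, $I(S_Tq)=I(\tilde q)$, and $w_{\hat q}=w_q$ on $[0,T]$. Lemma 2(c) now gives

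$$
\Phi(\hat q)-\Phi(q)=\Phi(\tilde q)-\Phi(S_Tq).
$$

Both competitors minimize $I$, so again the left side is nonnegative and the right side nonpositive. Thus $S_Tq$ and $\tilde q$ have the same values of $I$ and $\Phi$. By Lemma 2(b), $S_Tq=\tilde q$ in $Q$. Their energies are left-continuous and start at $E(T)$, so equality holds at every time. This is the semigroup property with $t_1=T$.

**Measurability.** Closed balls of the reflexive space $Y\times\mathbb R$ are weakly compact, hence closed in $H\times\mathbb R$. By separability, each open subset of $Y\times\mathbb R$ is a countable union of such balls. So the two norms define the same Borel sets on $D$, and we may use the norm of $Y\times\mathbb R$.

For a closed set $K\subset Q$, let

$$
F_K=\{(\xi,a,b)\in D\times\mathbb R^2:\ \text{some }q\in\mathcal U(\xi)\cap K\text{ has }I(q)\le a\text{ and }\Phi(q)\le b\}.
$$

This set is closed in $D\times\mathbb R^2$, by (F1) and the lower semicontinuity of $I$ and $\Phi$. Put $\alpha=I\circ U$ and $\beta=\Phi\circ U$. By the definition of $U$,

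$$
\begin{aligned}
\alpha(\xi)\le a&\iff(\xi,a,1)\in F_Q,\\
\beta(\xi)\le b&\iff(\xi,\alpha(\xi),b)\in F_Q,\\
U(\xi)\in K&\iff(\xi,\alpha(\xi),\beta(\xi))\in F_K .
\end{aligned}
$$

The three lines show in turn that $\alpha$, $\beta$ and $U$ are Borel. This proves the theorem. ∎

## 4. Verification of (F1)–(F3)

Given (i), the existence of a function $E$ satisfying (iii) with $E(0)=E_0$ is equivalent to the usual energy inequality

$$
-\int_0^\infty\psi'\,\mathcal E(z)\,dt+\int_0^\infty\psi\int_\Omega\mathbb S(\nabla u):\nabla u\,dx\,dt\le\psi(0)E_0
\qquad\big(0\le\psi\in C^1_c[0,\infty)\big).\tag{5}
$$

Indeed, both say that $\mathcal E(z(t))+\int_0^t\int_\Omega\mathbb S(\nabla u):\nabla u$ agrees a.e. with a nonincreasing function bounded above by $E_0$.

We quote the following classical result from [7, Chapters 6 and 7]. See also [13], [6] for non-monotone pressure, and [11] for the pressure estimate up to the boundary.

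**Theorem (Lions, Feireisl).** *Assume the hypotheses of Section 2.*

*(a) For every $z_0$ of finite energy there is a pair $(\varrho,u)$ satisfying (i), (ii) and (5), with $z(0)=z_0$ and $E_0=\mathcal E(z_0)$.*

*(b) Let $(\varrho_n,u_n)$ satisfy (i), (ii) and (5) with bounded initial energies, and let $z_n(0)\to z_0$ in $Y$. Then there is a subsequence along which, for every $T$,*

$$
z_n\to z\ \text{ in }C_{\rm weak}([0,T];Y),\qquad
\varrho_n\to\varrho\ \text{ in }L^\gamma((0,T)\times\Omega),\qquad
u_n\rightharpoonup u\ \text{ in }L^2(0,T;W^{1,2}_0).
$$

*The limit satisfies (i), (ii) and $z(0)=z_0$.*

**Proof of (F1).** Existence follows from (a), since (5) remains true when $E_0$ is increased.

For compactness, take the subsequence from (b). Then $z_n\to z$ in $C([0,T];H)$ and $P(\varrho_n)\to P(\varrho)$ in $L^1((0,T)\times\Omega)$. Since $\gamma>N/2$, the space $L^{2\gamma/(\gamma+1)}$ embeds compactly in $W^{-1,2}$. So $m_n\to m$ in $C([0,T];W^{-1,2})$, and $\int_\Omega m_n\cdot u_n\rightharpoonup\int_\Omega m\cdot u$ in $L^2(0,T)$.

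Thus $E_n\rightharpoonup\mathcal E(z)$ in $L^1(0,T)$. The $E_n$ are monotone and uniformly bounded, so the convergence is strong by Helly's theorem. Inequality (5) passes to the limit because the dissipation is weakly lower semicontinuous. ∎

**Proof of (F2).** The relations in (ii) and (iii) are invariant under time translation and additive over adjacent intervals. The only point to check is $q(T)\in D$, that is, $\mathcal E(z(T))\le E(T)$. This needs a short argument because $P$ need not be convex.

Choose $t_n\downarrow T$ with $\mathcal E(z(t_n))=E(t_n)\le E(T)$. Apply (ii) to $B(\varrho)=\varrho/(1+\varrho)$ and to $B^2$. It shows that the bounded functions $B(\varrho)$ and $B(\varrho)^2$ are weakly continuous in time. Hence $B(\varrho(t_n))\to B(\varrho(T))$ strongly in $L^2(\Omega)$, and so $\varrho(t_n)\to\varrho(T)$ in measure.

Fatou's lemma now applies to the potential energy. The kinetic energy is convex and lower semicontinuous on $Y$, hence weakly lower semicontinuous. Together these give $\mathcal E(z(T))\le\liminf\mathcal E(z(t_n))\le E(T)$. ∎

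**Proof of (F3).** For $u\in W_0^{1,2}$, integration by parts gives

$$
\int_\Omega\mathbb S(\nabla u):\nabla u=\mu\int_\Omega|\nabla u|^2+\Big(\lambda+\mu\big(1-\tfrac2N\big)\Big)\int_\Omega|\operatorname{div}u|^2\ \ge\ \mu\int_\Omega|\nabla u|^2 .
$$

If $E$ is constant on $(T,\infty)$, then (iii) forces $u=0$ a.e. there. So $m=0$, and (ii) with $B(\varrho)=\varrho$ shows that $\varrho$ is independent of time. By weak continuity, $z$ is constant on $[T,\infty)$. ∎

## 5. Remarks

1. The version without the energy variable [1, Theorem 5.1] follows at once. Put $V(z_0)=U(z_0,\mathcal E(z_0))=(z,E)$. Then $V(z_0)(t_1+t_2)=V(z(t_1))(t_2)$ for all $t_2\ge0$ whenever $E(t_1)=\mathcal E(z(t_1))$, and so for a.e. $t_1$.

2. The proof uses two features of unforced viscous flow that Krylov's method does not need: (F3), and the identity $E=\mathcal E(z)$ a.e. It therefore does not replace that method for general forced or stochastic systems. As in [1], the selected solution may depend on an arbitrary enumeration, here the one in (4).
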